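\documentclass{article}
\usepackage{amsmath}

\begin{document}

\title{SOFT REMNANT INTERACTIONS WITH EXACT COLOUR AND
REMNANT-INDEPENDENT BOUNDS ON TWO-GAP EVENTS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Soft colour exchange models describe hard diffraction, but their simulated
leading particle rates depend on how the beam remnant is split. We solve a
pairwise exchange model with exact SU(3) colour, for gluon cascades of any
multiplicity and any exchange probability. For models where the two remnants
are neutralised independently and gaps are destroyed by multiple interactions
with a standard impact parameter profile, we prove the sharp bounds
$\max(S_1,S_2)\le D\le S_1+S_2$ on the two-gap double ratio $D$ in terms of the
one-gap survival factors $S_i$. They hold for every remnant treatment and place
$D$ between about 0.1 and 0.2 at the Tevatron, where $0.19\pm0.07$ is measured.
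\end{abstract}

Diffractive events containing a hard scattering~\cite{IS} allow long-distance
QCD to be studied around a calculable parton process. Their rates are not
universal. Dijets with a leading antiproton at the Tevatron~\cite{cdf-ap} are
suppressed by a factor $S\approx0.1$ relative to expectations from HERA, whereas
a second gap is suppressed much less. From non-diffractive (ND), single
diffractive (SD) and two-gap (``double pomeron exchange'', DPE) dijets, CDF
obtains~\cite{cdf-dpe}
\begin{equation}
D\equiv R^{\rm SD}_{\rm ND}\big/R^{\rm DPE}_{\rm SD}=0.19\pm0.07 ,
\label{data}
\end{equation}
where $R$ denotes a ratio of rates and factorisation would give $D=1$.

In the Soft Colour Interaction (SCI)~\cite{SCI} and Generalized Area Law
(GAL)~\cite{GAL} models, a gap arises when soft exchanges leave the beam remnant
in a colour singlet. Timneanu and Ingelman~\cite{TI} showed by simulation that
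these models account for the CDF leading antiproton data. Their rates depend,
however, on the unknown distribution ${\cal P}(\chi)$ that shares the remnant
momentum between a quark and a diquark. The DPE rate is the most sensitive, and
it came close to the data for one choice of ${\cal P}$. Later
simulations~\cite{EIT,IPRW} also found a dependence on the diquark mass and on
multiple interactions.

Both ingredients of the problem have been studied in other ways. A singlet
probability $1/9$ was obtained by assuming random colour~\cite{BH}. SU(3)
statistics have been built into string formation~\cite{CS}, colour screening has
been resummed for a large number of colours $N$~\cite{IPW}, and singlet
probabilities under perturbative soft-gluon evolution have been computed
numerically with exact colour for 13 partons~\cite{Ch}. Gap
survival~\cite{surv} has been derived from simulated multiple interactions for
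SD events~\cite{RS}, and Eq.~(\ref{data}) has been explained in particular
absorptive models~\cite{KKMR,BP}. The closest to the present work is that of
Kaidalov et al.~\cite{KKMR}, where computed survival factors of 0.10 for one gap
and 0.05 for two give $D=0.2$.

Here we derive two analytic results which, to our knowledge, are new. First, for
a gluon cascade with $m$ colour octets and exchange probability $P$ per pair,
the remnant becomes a singlet with probability
\begin{equation}
p=\Big[1-(1-P)^{2m}\Big]\,\frac1{N^2}\Big(1+\frac{N^2-3}{m}\Big),
\label{p}
\end{equation}
exactly in $N$, $m$ and $P$ and for any branching history. Second, if $S_1$ and
$S_2$ are the survival factors for a single gap on either side, then
\begin{equation}
\max(S_1,S_2)\le D\le S_1+S_2
\label{main}
\end{equation}
throughout the class of models defined by assumptions (i)--(iii) below. Neither
${\cal P}(\chi)$, the remnant masses nor the multiple interaction cross section
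enters Eq.~(\ref{main}).

We use the following form of the SCI model. Each gluon left by the parton
cascade consists of a triplet end and an antitriplet end in an octet state. The
same holds for the quark--diquark remnant left by an initiating gluon, and for a
final $q\bar q$ pair produced by a gluon. There are $m$ such octets, number~1
being a remnant, in an overall singlet state $\psi$. A soft exchange swaps the
colour indices of two triplet ends or of two antitriplet ends, which is a
unitary and SU($N$)-invariant operation. Exchanges occur as independent Poisson
processes that do not depend on the momenta. A remnant end exchanges with each
other end of its kind on average $\lambda$ times, so that $P=1-e^{-\lambda}$.
The rates among non-remnant ends are arbitrary and may vanish. This formulation
keeps the pairwise exchange of Ref.~\cite{SCI}, but it is not a transcription of
the Monte Carlo routine. In particular, a pair may exchange repeatedly and no
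outcome is vetoed.

Let $T_i^a$ and $\bar T_j^a$ be the colour generators of the ends, with sums
$J^a=\sum_iT_i^a$ and $\bar J^a=\sum_j\bar T_j^a$. Colour conservation and the
singlet projector for a pair of ends read
\begin{equation}
\bar J^a\psi=-J^a\psi,\qquad
\Pi_{ij}=\frac1{N^2}-\frac2N\,T_i\!\cdot\!\bar T_j .
\label{proj}
\end{equation}
If the remnant finally holds the indices that started at $i$ and $j$, it is a
singlet with probability $\langle\Pi_{ij}\rangle$, evaluated in $\psi$. Traced
backwards, the index of the remnant quark performs a random walk on the ends.
Its probability vector obeys $dq/d\lambda=-Lq$ with $q(0)=e_1$, where $L$ is the
Laplacian of the graph of exchange rates. Since $L{\bf 1}=0$ and
$Le_1=me_1-{\bf 1}$, where ${\bf 1}=(1,\dots,1)$,
\begin{equation}
q_i=u\,\delta_{i1}+\frac{1-u}{m},\qquad u=e^{-m\lambda}=(1-P)^m .
\end{equation}
The diquark index has the same distribution and is independent. Using
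Eq.~(\ref{proj}) and the octet value $T_1\!\cdot\!\bar T_1=1/(2N)$ in
$p=\sum_{ij}q_iq_j\langle\Pi_{ij}\rangle$ gives
\begin{equation}
p=\frac{1-u^2}{N^2}+\frac2N\left[
\frac{u(1-u)}{m}\langle T_1\!\cdot\!J+\bar T_1\!\cdot\!\bar J\rangle
+\frac{(1-u)^2}{m^2}\langle J^2\rangle\right].
\label{general}
\end{equation}
Thus, once the exchanges saturate ($u\to0$), one has $p\ge1/N^2$ for every
initial colour state.

For a gluon cascade $\psi$ is a normalised tree of structure constants
$f^{abc}$, or a product of such trees if further scatterings form separate
singlet systems. Mixtures of these states follow by linearity. Between the octet
states $|c\rangle=\sqrt2\,t^c$, the generators $T^a$ and $\bar T^a$ act as
$X^a_+$ and $X^a_-$, where
\[
X^a_\pm=\tfrac12(F^a\pm d^a),\qquad (F^a)_{bc}=-if^{abc},\qquad
(d^a)_{bc}=d^{abc}.
\]
A branching is the isometry $V|c\rangle=N^{-1/2}f^{cde}|d\,e\rangle$, for which
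$\langle b|V^\dagger(X\otimes1)V|c\rangle={\rm Tr}(F^bXF^c)/N$. The standard
traces~\cite{Haber} ${\rm Tr}(F^aF^bF^c)=\frac{iN}2f^{abc}$ and
${\rm Tr}(d^aF^bF^c)=\frac N2d^{abc}$ then give
\begin{equation}
V^\dagger\big(X^a_\pm\otimes1+1\otimes X^a_\pm\big)V=X^a_\pm .
\label{branch}
\end{equation}
On average, a branching therefore conserves the triplet and antitriplet charges
separately.

Because $f^{abc}$ is totally antisymmetric, the tree containing any chosen octet
$i$ can be grown from a singlet pair of $i$ and one partner, by branchings of
the partner only. Undoing these with Eq.~(\ref{branch}) replaces
$\sum_{j\ne i}T_j^a$ by $X_+^a$ of the partner. Other trees contribute nothing,
since an octet operator has zero mean in a singlet. With $F^aF^a=N$ and
$d^ad^a=(N^2-4)/N$,
\begin{equation}
\langle T_i\!\cdot\!J\rangle
=\frac{N^2-1}{2N}+\frac{{\rm Tr}\,[X_+^a(X_+^a)^T]}{N^2-1}
=\frac{N^2-1}{2N}+\frac14\Big(\frac{N^2-4}{N}-N\Big)=\frac{N^2-3}{2N}.
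\label{charge}
\end{equation}
The same value results for $\langle\bar T_i\!\cdot\!\bar J\rangle$, and summing
over $i$ gives $\langle J^2\rangle=m(N^2-3)/(2N)$. Inserting these in
Eq.~(\ref{general}), and using $2u(1-u)+(1-u)^2=1-u^2$, proves Eq.~(\ref{p}).

The first factor in Eq.~(\ref{p}) is within 3\% of unity for $P\ge0.2$ and
$m\ge8$, in line with the weak dependence on $P$ seen in
simulations~\cite{EIT}. The remaining factor is $1/m$ for $N\to\infty$, the
limit in which strings are counted, but $(1+6/m)/9$ for $N=3$. This connects the
combinatorial suppression noted in Ref.~\cite{IPRW} with the value $1/9$ of
Ref.~\cite{BH}. With three colours, an arbitrarily large rise in multiplicity
lowers $p$ by less than a factor of four, so it cannot by itself give
$S\approx0.1$.

For two remnants we consider saturated exchanges. The swaps with a remnant end
generate all permutations, so the triplet and antitriplet indices end up in
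independent uniform orders. The probability $p_{12}$ of two singlets is then the
mean of $\langle\Pi_{ij}\Pi_{kl}\rangle$ over $i\ne k$ and $j\ne l$. It involves
the Hermitian operators
\[
G^{ab}=\sum_{i\ne k}T_i^aT_k^b
=\tfrac12\{J^a,J^b\}-\frac{m\,\delta^{ab}}{2N}-\tfrac12d^{abc}J^c
\]
and their antitriplet analogues $\bar G^{ab}$, in which $J\to\bar J$ and
$d\to-d$. Eq.~(\ref{proj}) implies $\bar G^{ab}\psi=G^{ab}\psi$. For $N=3$, where
$\langle J^2\rangle=m$, this gives
\begin{equation}
p_{12}=\frac1{81}\Big(1+\frac{12}m\Big)
+\frac{4\sum_{ab}\|G^{ab}\psi\|^2}{9\,m^2(m-1)^2}=p^2+O(m^{-2}).
\label{p12}
\end{equation}
To verify the last equality, build $\psi$ in at most $m$ steps, each a branching
or the addition of a singlet pair. In one step write $J=J_0+\tau$, where the
bounded operator $\tau$ acts on the octets involved and commutes with $J_0$. In
$W=\sum_{ab}\|J^aJ^b\psi\|^2$ the terms of order zero and one in $\tau$ are
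unchanged by the step, by Eq.~(\ref{branch}) or because $\tau$ has zero mean in
a singlet. The other terms have at most two factors $J_0$, and are
$O(1+\langle J_0^2\rangle)=O(m)$ by the Cauchy--Schwarz inequality and
Eq.~(\ref{charge}). Hence $W=O(m^2)$ and $\|G^{ab}\psi\|=O(m)$, uniformly over
all cascades. At fixed $m$ the two remnants are thus neutralised independently
up to terms of order $1/m^2$.

The remnant splitting enters when a singlet is turned into hadrons. A quark and
a diquark with relative transverse momentum $k_\perp$ have the squared mass
$(m_q^2+k_\perp^2)/\chi+(m_{qq}^2+k_\perp^2)/(1-\chi)$, which does not involve
the momentum lost by the beam. If $\chi$ and $k_\perp$ are drawn independently
of the cascade, the probability that this mass is low enough to give a single
antiproton is one constant $A[{\cal P}]$. The diffractive peak then scales as
$A$ in SD and as $A^2$ in DPE, which accounts for a stronger sensitivity of DPE,
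as found in Ref.~\cite{TI}. The constant cancels in $D$.

We now bound $D$ for a general remnant treatment. Fix the hard scattering, that
is, the flavours, $x_1$, $x_2$ and $Q^2$. A leading particle or a gap on side
$i=1,2$ will be called a tag. We assume the following.
\begin{itemize}
\item[(i)] The histories $H_1$ and $H_2$ of the two sides (cascade, remnant
splitting and hadronisation) are independent. Without additional scatterings,
tag $i$ has some probability $a_i(H_i)$, which includes the singlet probability,
and both tags have probability $a_1a_2$. The mean $R_i^0=\langle a_i\rangle$ is
the diffractive fraction of the parton density in deep inelastic scattering.
\item[(ii)] At impact parameter $b$ the additional scatterings form a Poisson
process $Z$, independent of the $H_i$, with intensity $\nu\rho$. Here $\rho$ is
any fixed measure on their variables and $\nu\propto{\cal O}(b)$, the matter
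overlap. Hard events are distributed as ${\cal O}(b)\,d^2b$, and $\ln{\cal O}$ is
a decreasing convex function of $b^2$.
\item[(iii)] These scatterings can spoil a tag but cannot create or restore one.
They multiply $a_i$ by $v_i(Z)\in\{0,1\}$, where $v_i(\emptyset)=1$ and adding a
scattering never raises $v_i$.
\end{itemize}
Assumption (i) holds for a constant singlet probability, or one that depends on
the cascade on its own side. By Eqs.~(\ref{p}) and (\ref{p12}) it holds for
saturated exchanges at large $m$, and we return to finite $m$ below.
Assumption (ii) is the eikonal picture of multiple interactions~\cite{SvZ}. Its
convexity condition covers every positive sum of Gaussians and every
$\exp(-b^k)$ with $0<k\le2$, including the fitted $k\approx1.85$ quoted in
Ref.~\cite{RS}. Assumption (iii) covers a veto on all scatterings, a threshold on
their summed energy in a forward detector, and a random break-up of the beam
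particle by each scattering, with the random numbers counted among its
variables.

Let $h_1$, $h_2$ and $h_{12}$ be the means of $v_1$, $v_2$ and $v_1v_2$ at given
$\nu$, and let $w(\nu)$ be the distribution of $\nu$ in hard events. The
fractions of events with tag $i$ and with both tags are $R_i=R_i^0S_i$ and
$R_{12}=R_1^0R_2^0S_{12}$, so that
\begin{equation}
D=\frac{R_2}{R_{12}/R_1}=\frac{S_1S_2}{S_{12}},\qquad
S_\alpha=\int_0^\infty\! d\nu\,w(\nu)\,h_\alpha(\nu),\quad \alpha=1,2,12.
\label{D}
\end{equation}
All remnant parameters sit in the $R_i^0$ and have dropped out. Since
$v_1v_2\le v_i$, we have $S_{12}\le\min(S_1,S_2)$, which is the lower bound in
Eq.~(\ref{main}).

The upper bound rests on three properties,
\begin{equation}
h_{12}\ge h_1h_2,\qquad h_i(s+t)\le h_i(s)\,h_i(t),\qquad w(s+t)\le w(t),
\label{three}
\end{equation}
for $s,t>0$. The first is the Harris inequality~\cite{Harris}: two bounded
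functions of a Poisson process that do not increase when points are added have
non-negative covariance. For the second, write a process of intensity
$(s+t)\rho$ as the union of independent processes $Z'$ and $Z''$ of intensities
$s\rho$ and $t\rho$. By (iii), $v_i(Z'\cup Z'')\le v_i(Z')\,v_i(Z'')$, and
averaging gives the claim. For the third, $w\,|d\nu|\propto{\cal O}\,db^2$ gives
$w\propto|d\ln{\cal O}/db^2|^{-1}$. By convexity this does not decrease with
$b$, so it does not increase with $\nu$, and $w=0$ above $\nu(b=0)$.

Now write $S_1S_2$ as a double integral over $\nu_1$ and $\nu_2$. In the region
$\nu_2>\nu_1$ put $\nu_1=s$ and $\nu_2=s+t$. By Eq.~(\ref{three}) this region
contributes
\begin{align}
&\int_0^\infty\!\!ds\,w(s)h_1(s)\int_0^\infty\!\!dt\,w(s+t)\,h_2(s+t)\nonumber\\
&\qquad\le\int_0^\infty\!\!ds\,w(s)h_1(s)h_2(s)\int_0^\infty\!\!dt\,w(t)h_2(t)
\;\le\;S_{12}S_2 .
\label{split}
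\end{align}
The other region gives at most $S_{12}S_1$. Hence
$S_1S_2\le S_{12}(S_1+S_2)$, which completes the proof of Eq.~(\ref{main}). The
second property in Eq.~(\ref{three}) is called ``new better than used'' in
reliability theory, where the analogous bound with constant $w$ is known for the
mean life of a series system~\cite{MP}.

Both constants in Eq.~(\ref{main}) are optimal. Take a Gaussian overlap, for
which $w$ is uniform, and let each scattering act separately. At $b=0$ let on
average $c$ scatterings spoil a given side and $(1+\theta)c$ spoil at least one
side, with $0\le\theta\le1$. Then
\begin{equation}
S_1=S_2=S=\frac{1-e^{-c}}{c},\qquad
\frac DS=(1+\theta)\,\frac{1-e^{-c}}{1-e^{-(1+\theta)c}} .
\end{equation}
For $S=0.1$ this is $D=(1+\theta)S$ to a relative accuracy of $10^{-4}$, and the
whole allowed interval is covered as $c\to\infty$. A veto on all additional
scatterings, as in Ref.~\cite{RS}, corresponds to $\theta=0$, and independent
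break-up of the two beam particles to $\theta=1$.

The proof also shows what happens when the assumptions are relaxed. For an
arbitrary $w$, including a model without impact parameter fluctuations, one
still has $\max(S_1,S_2)\le D\le1$, because the non-increasing functions $h_1$
and $h_2$ are positively correlated. If hard events are more central than in
(ii), so that only $\nu^{1-\gamma}w(\nu)$ is non-increasing (as for a Gaussian
with hard profile ${\cal O}^\gamma$), then identical tags obey
\[
S_{12}\ge\int\! d\nu\,w(\nu)h(2\nu)=\frac12\int\! d\nu\,w(\nu/2)h(\nu)
\ge2^{-\gamma}S,\qquad\mbox{so that}\quad D\le2^\gamma S .
\]
The veto may also depend on $H_i$, as for an upper cut on the total momentum lost
by the beam. Then $h_i=\langle a_iv_i\rangle/\langle a_i\rangle$, the lower bound
is unchanged, and the Harris inequality applies at fixed $H_1$ and $H_2$. With
$\hat v_i(Z)=\sup_{H_i}v_i(H_i,Z)$ one has $h_i(s+t)\le h_i(s)\hat h_i(t)$.
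Eq.~(\ref{split}) then gives $D\le\hat S_1+\hat S_2$, where $\hat S_i\ge S_i$ is
the survival factor of $\hat v_i$.

At finite $m$ the saturated exchange model departs from (i) in a known way. Let
$\mu_1$, $\mu_2$, $\mu_{12}$ and $\mu_{ep}$ be the means of $1/m$ in the
single-tag, double-tag and $ep$ samples, before the singlet probability is
applied. By Eq.~(\ref{p}) the suppression relative to HERA becomes
$S_i(1+6\mu_i)/(1+6\mu_{ep})$. Since the $G^{ab}$ term in Eq.~(\ref{p12}) is
non-negative, Eq.~(\ref{D}) is multiplied by a factor
\begin{equation}
K\le\frac{(1+6\mu_1)(1+6\mu_2)}{1+12\mu_{12}} .
\end{equation}
For example, $\mu_1=\mu_2=\mu_{12}=0.1$ gives $K<1.17$. The correction to $S_i$
can be larger if the $ep$ multiplicity is small.

For the comparison with data we take $S_1=S_2=S$, independent of parton flavour.
Eq.~(\ref{main}) then bounds the DPE rate by one-gap quantities alone,
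\begin{equation}
\frac{R^{\rm SD}_{\rm ND}}{2S}\le R^{\rm DPE}_{\rm SD}\le
\frac{R^{\rm SD}_{\rm ND}}{S}.
\label{rate}
\end{equation}
CDF gives $R^{\rm SD}_{\rm ND}=0.15\pm0.02$ per unit of $\xi=1-x_F$ at
$\xi=0.02$~\cite{cdf-dpe}. With $S=0.1$, the value that describes the SD data in
this region~\cite{KKMR}, Eq.~(\ref{rate}) gives
$0.75\le R^{\rm DPE}_{\rm SD}\le1.5$, and the measurement is $0.80\pm0.26$.
Conversely, the central value in Eq.~(\ref{data}) requires $0.095\le S\le0.19$.
The test is not yet precise, since $S$ depends on the diffractive gluon density
and the SD ratio was extrapolated from $\xi>0.035$. The bound holds at every
energy. At the LHC, where SD dijets with a tagged proton have been
measured~\cite{CMS}, it predicts a DPE to SD ratio between one half and one
times the diffractive fraction $R^0$ obtained from the HERA densities at the same
$x$, $\xi$ and $Q^2$.

In conclusion, pairwise soft colour exchange in gluon cascades can be solved with
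exact SU(3) colour. The saturated singlet probability never falls below $1/9$,
and the two remnants decouple at large multiplicity. Under assumptions
(i)--(iii) the two-gap rate, which was the observable most sensitive to the
remnant model, is fixed within a factor of two by one-gap data for every remnant
treatment, and it agrees with the CDF measurement. These are exact statements
about models and not theorems of QCD. Eq.~(\ref{p}) does not include radiation
from quarks or the momentum-dependent exchanges of GAL, and the shape of the SD
to ND ratio in $x$ is not calculated here.

\end{document}
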